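\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{theorem}

\theorembodyfont{\rm}
\theoremstyle{change}
\newtheorem{thm}{Theorem\hskip 5mm}[section]
\newtheorem{prop}[thm]{Proposition\hskip 5mm}
\newtheorem{cor}[thm]{Corollary\hskip 5mm}
\newtheorem{lem}[thm]{Lemma\hskip 5mm}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }

\def\Sp{\mathrm{Sp}}
\def\GL{\mathrm{GL}}
\def\GU{\mathrm{GU}}
\def\St{\mathrm{St}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\bG{{\mathbf G}}
\def\bL{{\mathbf L}}
\def\bT{{\mathbf T}}
\def\bU{{\mathbf U}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cF{{\mathcal F}}
\def\sR{{}^*\!R}
\def\ph{\varphi}

\begin{document}

\begin{center}
On Lusztig induction of Brauer characters and the 2-modular\\
Steinberg representation of the symplectic group
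\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that, in every finite reductive group, Lusztig induction from a
Levi subgroup dual to the centralizer of an $\ell$-element carries
$\ell$-modular Brauer characters to Brauer characters, up to one global
sign. The only hypothesis is that the roots outside the Levi subgroup take
values of large order on the element, which is automatic for large $\ell$.
We use this to find all irreducible constituents of the Steinberg
representation of $\Sp_{2n}(q)$ in characteristic 2, when $q+1$ is
divisible by a large enough power of 2. There is exactly one in each
Harish-Chandra series of the principal block. In particular, every cuspidal
module of that block occurs.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group of Lie type in characteristic $p$, and let $k$ be
an algebraically closed field of characteristic $\ell\neq p$. Steinberg
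\cite{St} attached to $G$ a $kG$-module of dimension $|G|_p$, which is
reducible exactly when $\ell$ divides the index of a Borel subgroup. Its
socle is always simple \cite{Ti}.

Gow \cite{Go} asked what the other composition factors are. For $\GL_n(q)$
there is one in each unipotent Harish-Chandra series \cite{Sz2,Ge}, and
Geck \cite{Ge} also settled the classical groups at linear primes. The
picture is far less complete at the remaining primes. For $\Sp_{2n}(q)$
with $q$ odd and $\ell=2$, White \cite{W} studied the case $n=2$, and
Szechtman \cite{Sz1} found the two Weil modules directly above the socle
for all $n$. Eteve \cite{E2} has shown that unipotent decomposition
matrices are locally constant in $q$ for the $\ell$-adic topology, but this
does not say which entries are non-zero. The difficulty lies with the
cuspidal modules. They are numerous, they need not lift to characteristic
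0, and Harish-Chandra restriction does not detect them.

Our first main result is a way of reaching such modules, and it holds in
all types. Lusztig induction $R_L^G$ is an alternating sum, so it produces
only virtual characters. Suppose, however, that $L$ is dual to the
connected centralizer of an $\ell$-element $t$, and that the roots outside
this centralizer take values of order greater than $C$ on $t$. Here $C$ is
an explicit constant depending only on the root system. We prove that
{\it $\pm R_L^G$ then takes every Brauer character of $L$ to a Brauer
character of $G$}. For reductions of unipotent characters this follows by
twisting with $t$, a device which is a main source of lower bounds for
decomposition numbers (see \cite{H,DM}). The point is that it holds for
each irreducible constituent separately.

Our second main result is the following: for every $n$ there is an integer
$a$ such that, if $q\equiv-1\bmod 2^a$, {\it each Harish-Chandra series of
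the principal 2-block of $\Sp_{2n}(q)$ contains exactly one constituent of
the Steinberg module}. We identify this constituent, and so obtain the full
list. The multiplicities of the cuspidal constituents are not determined,
and the remaining odd $q$ are not covered.

The first result is proved in section 3. Deligne and Lusztig \cite{DL}, and
Bonnaf\'e and Rouquier \cite{BR} in the modular case, showed that a
Deligne--Lusztig variety has cohomology in a single degree when the
monodromy at infinity has no fixed vectors. Monodromy of $\ell$-power order
always has fixed vectors modulo $\ell$. We show that the resulting error is
torsion of small exponent, too small to change the sign of an Euler
characteristic. The tilting representations of Eteve \cite{E1} are an
essential ingredient.

In section 4 we follow the simple modules of $\Sp_{2n}(q)$ under induction
and restriction, using their labelling by nilpotent classes. Section 5
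relates the Steinberg module to those of the Levi subgroups, along the
lines of \cite{Sz2,Ge}. In section 6 we combine these steps in an induction
on $n$. Notation and the results we quote about reductive groups are
collected in section 2.

\section{Basic Notions}

\noindent {\bf Coefficients.} Let $\cO=\overline{\Z}_\ell$, with field of
fractions $K$ and residue field $k$. A Brauer character is the character of
a module, possibly zero. The restriction of a class function $\chi$ to the
$\ell$-regular elements is denoted by $\chi^\circ$.

\medskip
\noindent {\bf Deligne--Lusztig varieties.} Let $\bG$ be a connected
reductive group over $\overline{\F}_p$ with a Frobenius endomorphism $F$,
and let $G=\bG^F$. Fix an $F$-stable maximal torus $\bT$ in an $F$-stable
Borel subgroup. Write $W$ for the Weyl group, $l$ for its length function,
$\Phi$ for the root system, $\nu=|\Phi|/2$, and $X_*$ for the group of
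cocharacters of $\bT$.

For $y\in W$ let $T_y=\bT^{yF}$, and let $Y(y)\to X(y)$ be the
Deligne--Lusztig covering with group $T_y$. It has dimension $l(y)$ and
gives the virtual characters $R_y(\theta)$. Set
$$
\Delta_y=R\Gamma_c(Y(y),\cO)[l(y)],\qquad \nabla_y=R\Gamma(Y(y),\cO)[l(y)].
$$
The group ring $\Z[X_*]$, with basis $(e^\mu)$, acts on these complexes
through the norm map $N_y:X_*\to T_y$.

\medskip
\noindent {\bf Tilting representations.} We use the following facts from
\cite{E1}, where the projectivity statement is also credited to X. Zhu.

\smallskip
(T1) There is a projective generator $P$ of $\cO G$ on which $\Z[X_*]$
acts. In the derived category, $P$ has two filtrations with $\nu+1$ steps,
both compatible with this action. The subquotients of the first are direct
sums of complexes $\Delta_y\otimes_{\cO T_y}E$ with $E$ projective. Those
of the second are direct sums of complexes $\nabla_y\otimes_{\cO T_y}E$
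with $E$ projective.

\smallskip
(T2) The complex $k\otimes\Delta_y$ has no cohomology in negative degrees,
and $k\otimes\nabla_y$ has none in positive degrees.

\smallskip
\noindent Here $P$ is the sum of the tilting representations. The
filtrations come from the Bruhat strata, grouped by length. The action of
$X_*$ is the monodromy action, inherited from the free monodromic sheaves
out of which the tilting objects are built in \cite{E1}. Statement (T2)
follows by induction on $l(y)$, because the tilting objects attached to $y$
involve, besides $y$, only shorter elements. All tensor products of
complexes are derived.

\medskip
\noindent {\bf Lusztig induction.} Let $I$ be a set of simple roots, and
let $w\in W$ be such that $wF$ permutes $I$. Let $\bL\bU_I$ be the standard
parabolic subgroup of type $I$, and put $L=\bL^{\dot wF}$. Up to
conjugation in $\bG$, every $F$-stable Levi complement of a parabolic
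subgroup arises in this way. The variety
$$
Y=\{g\bU_I\,\vert\,g^{-1}F(g)\in\bU_I\dot wF(\bU_I)\}
$$
has dimension $d=l(w)$. The group $G$ acts on the left, and $L$ acts freely
on the right. Thus $\cR=R\Gamma_c(Y,k)[d]$ is a complex of bimodules which
is perfect over $kL$. Lusztig induction commutes with
$\chi\mapsto\chi^\circ$, and the functor $\cR\otimes_{kL}-$ induces
$(-1)^dR_L^G$ on virtual Brauer characters. A general reference is
\cite{CE}.

\medskip
\noindent {\bf Harish-Chandra series.} For a split Levi subgroup $M$ of $G$
we have the exact functors $R_M^G$ and $\sR_M^G$. Every simple $kG$-module
$S$ is a quotient of $R_M^GV$ for some pair $(M,V)$ with $V$ simple and
cuspidal. This pair is unique up to conjugacy, and is called the cuspidal
support of $S$. The simple modules with cuspidal support $(M,V)$ form a
Harish-Chandra series. They are also the simple submodules of $R_M^GV$, and
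$S\mapsto\Hom_G(R_M^GV,S)$ matches them bijectively with the simple modules
of $\End_G(R_M^GV)$; see \cite{GHM}. By adjunction, every simple submodule
or quotient of a Harish-Chandra restriction of $S$ has cuspidal support
$G$-conjugate to that of $S$.

\medskip
\noindent {\bf Nilpotent classes of the symplectic group.} Let $q$ be odd.
A nilpotent $\Sp_{2n}(q)$-class in $\mathfrak{sp}_{2n}(q)$ is given by its
Jordan type together with a non-degenerate quadratic form on the
multiplicity space of each even part. We call the class {\it anisotropic}
if it has no odd parts and all these forms are anisotropic.

Every class can be written uniquely as $u=(\mu,u_0)$, where $\mu$ is a
partition of some $m\leq n$ and $u_0$ is an anisotropic class of
$\mathfrak{sp}_{2n-2m}(q)$. This means that $u$ contains the sum of $u_0$
and a nilpotent element of $\mathfrak{gl}_m(q)$ of type $\mu$. The numbers
of anisotropic forms of dimensions $0,1,2$ are $1,2,1$, and there are no
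others. Hence the generating functions for the anisotropic classes and for
all classes are, respectively,
\begin{equation}
\label{count}
\prod_{i\geq1}(1+x^i)^2\quad\text{ and }\quad
\prod_{i\geq1}\frac{(1+x^i)^2}{1-x^i}.
\end{equation}

\section{Lusztig induction of Brauer characters}

In this section $G$ and $\ell\neq p$ are arbitrary. We begin with the fact
from linear algebra that controls the sign.

\begin{lem}
\label{euler} Let $\Lambda=k[X]/(X^m)$, and let $A^0\to\cdots\to A^d$ be a
complex of finitely generated free $\Lambda$-modules. Suppose that $X^N$
annihilates $H^i(A)$ for all $i>0$, and that $2dN<m$. Then
$\sum_i(-1)^i\,\mathrm{rank}\,A^i\geq0$.
\end{lem}

\pf Write $\partial$ for the differential. Starting from $h^{d+1}=0$, we
construct maps $h^i:A^i\to A^{i-1}$ for $i=d,\dots,1$ such that
\begin{equation}
\label{homotopy}
X^{(d-i+1)N}=\partial h^i+X^Nh^{i+1}\partial\quad\text{on }A^i.
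\end{equation}
The relation in degree $i+1$ shows that $X^{(d-i)N}-h^{i+1}\partial$ maps
$A^i$ into the cycles. Its product with $X^N$ therefore maps $A^i$ into the
boundaries. As $A^i$ is free, this product has the form $\partial h^i$.

Let $r_i$ be the least number of generators of the image of
$\partial:A^i\to A^{i+1}$ modulo $X^{dN+1}$. A submodule of a finitely
generated $\Lambda$-module needs no more generators than the module itself.
Multiplying (\ref{homotopy}) by $X^{(i-1)N}$, we deduce that
$\mathrm{rank}\,A^i\leq r_{i-1}+r_i$ for $i>0$.

By the theory of elementary divisors, $\partial A^{i-1}$ contains $X^{dN}E$
for some free direct summand $E$ of $A^i$ of rank $r_{i-1}$. Since
$\partial^2=0$, we get
$\partial E\subset X^{m-dN}A^{i+1}\subset X^{dN+1}A^{i+1}$. Thus
$r_i\leq\mathrm{rank}\,A^i-r_{i-1}$. It follows that
$\mathrm{rank}\,A^i=r_{i-1}+r_i$ for $i>0$, and the alternating sum equals
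$\mathrm{rank}\,A^0-r_0\geq0$.\qed

Let $L$, $w$ and $\cR$ be as in section 2, and let $\Phi_I$ and $W_I$ be
the root system and Weyl group of $\bL$. The symbols $T_y$, $N_y$,
$R_y(\theta)$, $\Delta_y$, $\nabla_y$ (for $y\in W_I$) and $P$ now refer to
$L$; a superscript $G$ indicates the corresponding objects for $G$. Put
$$
f=\prod_{\beta\in\Phi\setminus\Phi_I}(e^{\beta^\vee}-1)\in\Z[X_*],
$$
$$
b=\nu!\,|W|^\nu,\qquad s=(\nu+1)(\nu+2),\qquad C=4\nu^3sb.
$$
The element $f$ is invariant under $W_I$ and under $-1$. Hence
$\theta(N_yf)$ depends only on the geometric conjugacy class of
$(T_y,\theta)$. By the disjointness theorem \cite[6.2, 6.3]{DL} there is a
unique central element $z_0$ of $KL$ that acts as $f$ on the cohomology of
every $K\otimes\Delta_y$. It acts on the constituents of $R_y(\theta)$ by
the scalar $\theta(N_yf)$. Elements of this kind are familiar from the
study of Gelfand--Graev representations (cf. \cite{BK}). Set $z=z_0^b$.

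\begin{lem}
\label{central} The element $z$ lies in $\cO L$, and $(z-f^b)^{\nu+1}$
annihilates $P$.
\end{lem}

\pf The regular character of $L$ is
$|W_I|^{-1}\sum_{y,\theta}R_y(\theta)(1)R_y(\theta)$, and
$R_y(\theta)(1)=\pm|L|_{p'}/|T_y|$. Therefore the coefficient of $g^{-1}$
in $z_0$ is
$$
\frac{1}{|W_I|\,|L|_p}\sum_{y\in W_I}\pm R_y(h_y)(g),\qquad\text{where }
h_y=\frac{1}{|T_y|}\sum_\theta\theta(N_yf)\,\theta.
$$
The values of $h_y$ are the coefficients of $N_yf$, so they are integers.
By the character formula \cite[4.2]{DL}, so are the values of $R_y(h_y)$.
Thus $|W|z_0\in\cO L$.

Consider the endomorphism $\eta=f-z_0$ of $K\otimes P$. It commutes with
$f$, and $|W|\eta$ preserves $P$. It vanishes on the cohomology of each
subquotient of the first filtration in (T1), whence $\eta^{\nu+1}=0$.
Consequently, on $K\otimes P$,
$$
z=(f-\eta)^b=f^b+\sum_{j=1}^{\nu}\binom{b}{j}(-\eta)^jf^{b-j}.
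$$
For $1\leq j\leq\nu$ the integer $\binom bj=\frac bj\binom{b-1}{j-1}$ is
divisible by $|W|^\nu$. Hence $z$ preserves $P$. As $\cO L$ is a direct
summand of a multiple of $P$, we have $z\in\cO L$. Finally, $z-f^b$ is a
multiple of $\eta$ by an operator commuting with $\eta$.\qed

\begin{lem}
\label{almost} We have $H^i(\cR)=0$ for $i<0$, and $z^s$ annihilates
$H^i(\cR)$ for $i>0$.
\end{lem}

\pf It suffices to prove both statements for $\cR\otimes_{\cO L}P$. Let
$y\in W_I$. Then $l(yw)=l(y)+d$ and $Y\times_LY(y)\cong Y^G(yw)$, by the
transitivity of Deligne--Lusztig varieties. Hence
$\cR\otimes\Delta_y\cong k\otimes\Delta^G_{yw}$, and the first statement
follows from (T1) and (T2).

For the second, choose reduced expressions $y=s_1\cdots s_c$ and
$w=s_{c+1}\cdots s_r$. Let $j:X^G(yw)\to\overline X$ be the associated
smooth compactification \cite[9.10, 9.11]{DL}. Its boundary consists of
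divisors $D_1,\dots,D_r$ with normal crossings. Let $\cF$ be the local
system with fibre $kT_y$ defined by $Y^G(yw)$. It is tamely ramified, and
its inertia group along $D_i$ is generated by $N_y(\beta_i^\vee)$. Here
$\beta_i=s_1\cdots s_{i-1}\alpha_i$, with $\alpha_i$ the simple root of
$s_i$ (see \cite[9.13]{DL} and \cite{BR2}). For $i>c$ the root $\beta_i$ is
not in $\Phi_I$.

Put $D=D_{c+1}\cup\cdots\cup D_r$. Transitivity identifies
$\overline X\setminus D$ with $Y\times_L\overline X(y)$, where
$\overline X(y)$ is the compactification of the variety $X(y)$ of $L$. As
$\overline X(y)$ is proper, the K\"unneth formula gives
$$
\cR\otimes\nabla_y\cong R\Gamma_c(\overline X\setminus D,Rj_*\cF)[r].
$$
We thus have a $T_y$-equivariant distinguished triangle
$$
\cR\otimes\nabla_y\longrightarrow k\otimes\nabla^G_{yw}\longrightarrow
R\Gamma(D,Rj_*\cF)[r]\longrightarrow.
$$
The stalks of $R^tj_*\cF$ are cohomology groups of the local tame
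fundamental group, and that group acts trivially on its own cohomology. So
along $D_i$ they are annihilated by $N_y(\beta_i^\vee)-1$. It follows that
$f$ annihilates the restriction to $D$ of each $R^tj_*\cF$. These sheaves
vanish for $t>r$, and $r\leq\nu$. Hence $f^{\nu+1}$ annihilates the
cohomology of the third term of the triangle. By (T2), it annihilates
$H^i(\cR\otimes\nabla_y)$ for $i>0$.

The second filtration in (T1) now shows that $f^{(\nu+1)^2}$ annihilates
$H^i(\cR\otimes P)$ for $i>0$. By Lemma \ref{central}, $z^s$ acts on $P$ as
a multiple of $f^{s-\nu}$, and $s-\nu\geq(\nu+1)^2$.\qed

Let $\bL^*\subset\bG^*$ be the dual groups. A rational central
$\ell$-element $t$ of $\bL^*$ determines a linear character $\lambda$ of
$L$ of $\ell$-power order. Regard $\beta^\vee$ as a root of $\bG^*$. Then
$\lambda(N_y\beta^\vee)$ has the same order as $\beta^\vee(t)$.

Let $Z$ be the image of $\lambda$, viewed as an abstract cyclic group of
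order $m$, and put $\Lambda=kZ\cong k[X]/(X^m)$. For a $kL$-module $V$, let
$V_\Lambda$ be $V\otimes\Lambda$ with $g\in L$ acting as
$g\otimes\lambda(g)$.

\begin{lem}
\label{scalar} Let $V$ be simple. Then $z$ acts on $V_\Lambda$ as a unit of
$\Lambda$ times $X^v$, where
$$
v\leq b\sum_{\beta\in\Phi\setminus\Phi_I}
\frac{m}{\mathrm{order}(\beta^\vee(t))}.
$$
\end{lem}

\pf Write $z=\sum c_gg$ and let $z^\lambda=\sum c_g\lambda(g)g$, a central
element of $(\cO Z)L$. Choose an irreducible character $\chi$ in the block
of $V$, say a constituent of $R_y(\theta)$, and let $\omega_\chi$ be its
central character. Then $z$ acts on $V_\Lambda$ as the image in $\Lambda$
of $\omega_\chi(z^\lambda)\in\cO Z$.

A linear character $\xi$ of $Z$ takes this element to
$\omega_{\chi\cdot(\xi\circ\lambda)}(z)$. Since
$\chi\cdot(\xi\circ\lambda)$ is a constituent of
$R_y(\theta\cdot(\xi\circ\lambda))$, and the $\xi$ separate the elements of
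$\cO Z$, we obtain
$$
\omega_\chi(z^\lambda)=\prod_{\beta\in\Phi\setminus\Phi_I}
\bigl(\theta(N_y\beta^\vee)\,\lambda(N_y\beta^\vee)-1\bigr)^b.
$$
The expression in parentheses becomes a unit in $\Lambda$ unless
$\theta(N_y\beta^\vee)$ reduces to 1. In that case it becomes $\gamma-1$,
where $\gamma=\lambda(N_y\beta^\vee)\in Z$, and this is a unit times
$X^{m/\mathrm{order}(\gamma)}$.\qed

\begin{thm}
\label{positive} Suppose that $\bL^*$ has a rational central $\ell$-element
$t$ such that $\alpha(t)$ has order greater than $C$ for every root
$\alpha$ of $\bG^*$ which is not a root of $\bL^*$. Then $(-1)^dR_L^G(\ph)$
is a Brauer character of $G$ for every Brauer character $\ph$ of $L$.
\end{thm}

\pf We may assume that $\bL\neq\bG$ and that $\ph$ is afforded by a simple
module $V$. Let $S$ be a simple $kG$-module, and let $\epsilon$ be a
primitive idempotent of $kG$ with $\epsilon S\neq0$. The complex
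$\epsilon\cR$ is perfect over $kL$. By Lemma \ref{almost}, and since
$\dim Y=d$, its cohomology lies in degrees $0,\dots,d$. As $kL$ is
self-injective, we may represent it by a complex of projective modules in
these degrees.

Then $A=\epsilon\cR\otimes_{kL}V_\Lambda$ is a complex of free
$\Lambda$-modules in degrees $0,\dots,d$. Reducing modulo $X$, we see that
$\sum(-1)^i\,\mathrm{rank}\,A^i$ is the coefficient of $S$ in
$(-1)^dR_L^G(\ph)$.

Let $i>0$. The module $H^i(A)$ is filtered by subquotients of the groups
$$
\mathrm{Tor}^{kL}_{j-i}(H^j(\epsilon\cR),V_\Lambda),\qquad i\leq j\leq d,
$$
of which there are at most $\nu$. The central element $z$ acts on these
groups in the same way through either argument. By Lemmas \ref{almost} and
\ref{scalar}, $H^i(A)$ is annihilated by $X^N$, where $N=\nu sv$ and
$v<2\nu bm/C$. Now
$$
2dN\leq2\nu^2sv<4\nu^3sb\,m/C=m,
$$
so Lemma \ref{euler} applies.\qed

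If $\ell>C$, the hypothesis says only that $\bL^*$ is the connected
centralizer of an $\ell$-element.

\begin{cor}
Under the hypothesis of Theorem \ref{positive}, the map $(-1)^d\,\sR_L^G$
takes characters of projective modules to characters of projective modules.
Moreover, if $\rho$ is a unipotent character of $L$, the reduction of
$(-1)^dR_L^G(\lambda\rho)$ has at least as many composition factors as that
of $\rho$.
\end{cor}

\pf The first statement is adjoint to the theorem. For the second, write
$\rho^\circ=\sum d_{\rho\ph}\ph$. The reduction in question is
$\sum d_{\rho\ph}(-1)^dR_L^G(\ph)$, and each $(-1)^dR_L^G(\ph)$ is a Brauer
character of degree $|G:L|_{p'}\ph(1)$.\qed

Some condition on the orders is needed. Take $G=\GU_3(q)$,
$L=\GU_2(q)\times\GU_1(q)$, $\ell=2$ and $q\equiv1\bmod4$. Then $\bL^*$ is
the centralizer of an involution. The Brauer character $(\St_L-1)^\circ$
induces to $(\St_G-1-2\vartheta)^\circ$, where $\vartheta$ is the cuspidal
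unipotent character. But $\vartheta^\circ$ occurs only once in
$\St_G^\circ$; see \cite[\S3]{Ge}.

\section{The principal 2-block of $\Sp$}

From now on $\ell=2$, $G=\Sp_{2n}(q)$ and $q\equiv-1\bmod2^a$, where
$a\geq3$. Then $q$ is an odd power of $p$, so $p\equiv-1\bmod2^a$ as well.
We take $a$ so large, in terms of $n$, that $2^a>C$ and that the results of
\cite{Lu,AA,Le}, which require $p$ and $q$ to be large, apply in all ranks
up to $n$.

Let $M$ be a split Levi subgroup of $G$, possibly $G$ itself, with Lie
algebra $\mathfrak m$ over $\F_q$. Its principal block is the union of the
Lusztig series of the 2-elements \cite[21.14]{CE}. So Lusztig induction and
restriction respect principal blocks, and all simple modules considered
below lie in them.

For nilpotent $M$-classes $u$ and $v$, write $v<u$ if $v$ lies in the
boundary of the geometric orbit of $u$. Let $\Gamma_v$ be the generalized
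Gelfand--Graev character of $v$. It is the character of a projective
module, and is supported on unipotent elements. The irreducible Brauer
characters of the principal block of $M$ can be labelled $\ph_u$ by the
nilpotent classes so that
\begin{equation}
\label{triangular}
\langle\Gamma_u,\ph_u\rangle=1,\qquad
\langle\Gamma_v,\ph_u\rangle=0\ \text{ unless }v=u\text{ or }v<u.
\end{equation}
Indeed, the block has as many simple modules as there are nilpotent
classes, and it contains ordinary characters $\rho_u$ satisfying
(\ref{triangular}). For the symplectic factor see \cite{Ch}, which builds
on \cite{GH,Ta}, and see \cite{AA} for the closure condition. For general
linear factors one takes the unipotent characters. Then $\ph_u$ is the
constituent of $\rho_u^\circ$ that is not orthogonal to $\Gamma_u$.

We compute with the $\Gamma_v$ on the Lie algebra. For an invariant
function $h$ on $\mathfrak m$, let $h^\natural$ be the function on
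unipotent elements obtained by composing the inverse Fourier transform of
$h$ with the logarithm. Let $\Sigma_v\subset\mathfrak m$ be the Slodowy
slice at a point of $v$. By \cite[2.5]{Lu} and Plancherel's formula,
\begin{equation}
\label{slice}
\langle h^\natural,\Gamma_v\rangle=c_v\sum_{x\in\Sigma_v}h(x),\qquad c_v>0.
\end{equation}
Up to non-zero scalars, $h\mapsto h^\natural$ commutes with Harish-Chandra
restriction and with Lusztig induction. This is the compatibility of these
operations with the Fourier transform, for which we refer to \cite{Le}.

The slice $\Sigma_v$ meets the class $v$, and otherwise only nilpotent
classes greater than $v$. By (\ref{triangular}) and (\ref{slice}), we may
therefore write $\ph_u=h_u^\natural$ on unipotent elements, where $h_u$ is
non-zero on $u$ and is supported on $u$ and the classes less than $u$.

\begin{lem}
\label{restrict} Let $u$ be a nilpotent $G$-class, and let $v$ be an
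$M$-class contained in $u$. Then $\ph_v$ is a constituent of
$\sR_M^G\ph_u$.
\end{lem}

\pf Let $\mathfrak n$ be the nilradical of a parabolic subalgebra with Levi
factor $\mathfrak m$. For any nilpotent $M$-class $v'$, the number
$\langle\Gamma_{v'},\sR_M^G\ph_u\rangle$ is a non-zero multiple of the sum
of $h_u$ over $\Sigma_{v'}+\mathfrak n$. The closure of the geometric orbit
of any nilpotent element of this set contains $v'$.

If $v'>v$, the sum is therefore zero. If $v'=v$, only elements of $u$
contribute, and the sum is not zero. So $\sR_M^G\ph_u$ has a constituent
$\ph_{v'}$ which is not orthogonal to $\Gamma_v$. By (\ref{triangular})
either $v'=v$ or $v'>v$. The latter is impossible, as it would give
$\langle\Gamma_{v'},\sR_M^G\ph_u\rangle>0$.\qed

Let $L=\GU_1(q)\times\Sp_{2n-2}(q)$, a non-split Levi subgroup of $G$. For
a class function $\ph$ of $\Sp_{2n-2}(q)$, put
$$
J(\ph)=-R_L^G(1\boxtimes\ph).
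$$
Let $t\in\mathrm{SO}_{2n+1}(q)$ have eigenvalues
$\tau,\tau^{-1},1,\dots,1$, where $\tau$ has order $2^a$. The roots outside
$\bL^*$ take the values $\tau^{\pm1}$ on $t$. By Theorem \ref{positive},
{\it $J$ takes Brauer characters to Brauer characters}.

\begin{lem}
\label{induce} Let $v$ be a nilpotent $G$-class. Suppose that $\Sigma_v$
contains an element $x$ whose centralizer has the same dimension as that of
$v$, and whose semisimple part $\sigma$ has centralizer conjugate to $L$.
Let $u$ be the class in $\mathfrak{sp}_{2n-2}(q)$ of the nilpotent part of
$x$. Then $\ph_v$ is a constituent of $J(\ph_u)$.
\end{lem}

\pf We may assume that $L$ is the centralizer of $\sigma$. Translating a
function $h$ on the Lie algebra of $L$ by the central element $\sigma$ does
not change $h^\natural$. Hence, on unipotent elements, $J(\ph_u)$ is a
non-zero multiple of $\tilde h^\natural$, where $\tilde h$ is induced from
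the translate of $h_u$. By the character formula, $\tilde h$ is supported
on the conjugates of the elements $\sigma+u'$ with $u'$ nilpotent, and it
takes the value $h_u(u')$ there.

Every element in the support of $\tilde h$ has a centralizer of dimension
at least that of $x$, with equality only for the conjugates of $x$. On the
other hand, an element of $\Sigma_{v'}$ has a centralizer of dimension at
most that of $v'$. By (\ref{slice}),
$\langle\Gamma_{v'},J(\ph_u)\rangle$ is zero for $v'>v$ and non-zero for
$v'=v$. Since $J(\ph_u)$ is a Brauer character, we conclude as in Lemma
\ref{restrict}.\qed

We turn to the cuspidal supports. By the work of Dipper and James (see
\cite{GHM}), the principal block of $\GL_r(q)$ has a cuspidal module only
if $r$ is a power of 2. It then has exactly one, which occurs once in the
Steinberg module. Thus a cuspidal pair has the form
\begin{equation}
\label{pair}
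M=\prod_i\GL_{2^i}(q)^{k_i}\times\Sp_{2c}(q),\qquad V=V_1\boxtimes V_0,
\end{equation}
where $V_1$ is determined by the $k_i$, and $V_0$ is a cuspidal module of
$\Sp_{2c}(q)$. The relative Weyl group $W_G(M)=\prod_iC_2\wr S_{k_i}$ fixes
$V$. Let $M'=\GL_{n-c}(q)\times\Sp_{2c}(q)$, so that
$W_{M'}(M)=\prod_iS_{k_i}$.

The next two results, and the idea of working over $\F_2$, go back to
\cite{GHM,GM}. We give proofs in the form needed here.

\begin{prop}
\label{hecke} The algebra $\End_G(R_M^GV)$ is isomorphic to $kW_G(M)$, and
its subalgebra $\End_{M'}(R_M^{M'}V)$ corresponds to $kW_{M'}(M)$.
Restriction is a bijection between the simple modules of these two
algebras.
\end{prop}

\pf Since $q\equiv-1\bmod8$, the number 2 is a square in $\F_q$. Hence
multiplication by 2 preserves every nilpotent class, and each $\Gamma_v$ is
fixed by the automorphism that squares the roots of unity of odd order. By
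(\ref{triangular}), so is each $\ph_u$. Thus all simple modules under
consideration are realized over $\F_2$, and we work over that field. The
only automorphism of $V$ is then the identity, so $V$ extends uniquely to
the preimage of $W_G(M)$ in $G$.

For parabolic subgroups $Q,Q'$ with Levi complement $M$, let
$$
\theta_{Q'|Q}:\mathrm{Ind}_Q^GV\to\mathrm{Ind}_{Q'}^GV
$$
be the standard intertwining operator. These operators are invertible, and
they are multiplicative along minimal galleries. Composing them with the
translations by $W_G(M)$ gives a basis $(B_w)$ of the endomorphism algebra;
see \cite{HL} and \cite[\S3]{GHM}.

Suppose $Q$ and $Q'$ are adjacent. Then $\theta_{Q|Q'}\theta_{Q'|Q}$ is
induced from a unit of $\End(R_M^{M_1}V)$, where $M_1$ is a minimal split
Levi subgroup properly containing $M$. This algebra has dimension 1 or 2.
In the first case the unit is 1. In the second case it is the square of the
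unit $B_w$, where $1\neq w\in W_{M_1}(M)$. The algebra is not $\F_4$, since
otherwise the series of $(M,V)$ in $M_1$ would consist of two modules
exchanged by the Galois group. In $\F_2\times\F_2$ and in $\F_2[X]/(X^2)$
every unit has square 1.

Thus $\theta_{Q|Q'}\theta_{Q'|Q}=1$ for adjacent $Q,Q'$. It follows that
$\theta_{Q''|Q'}\theta_{Q'|Q}=\theta_{Q''|Q}$ without restriction, and so
$B_wB_{w'}=B_{ww'}$. This proves the first assertion. The second holds
because $W_G(M)$ is the semidirect product of a normal 2-subgroup with
$W_{M'}(M)$.\qed

\begin{cor}
\label{cuspidal} The Brauer character $\ph_u$ of $G$ is cuspidal if and
only if $u$ is anisotropic.
\end{cor}

\pf If $u$ is not anisotropic, then $\ph_u$ is not cuspidal, by Lemma
\ref{restrict}. Now fix $V_0$. By Proposition \ref{hecke}, the simple
$kG$-modules whose cuspidal support involves $V_0$ are as numerous as the
simple modules in the principal block of $\GL_{n-c}(q)$, that is, as the
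partitions of $n-c$. Comparing with (\ref{count}), we see by induction on
$n$ that there are as many cuspidal modules as anisotropic classes.\qed

\section{The Steinberg representation of $\Sp$ restricted to Levi
subgroups}

Write $\St_n$ for the Steinberg character of $\Sp_{2n}(q)$. By a
constituent of a Steinberg character we mean an irreducible constituent of
its reduction modulo 2. Recall that $\sR_M^G\St_n=\St_M$.

\begin{lem}
\label{series} Let $S$ be a constituent of $\St_n$, with cuspidal support
$(M,V)$.

(a) The module $S$ is the member of its series that corresponds to the
trivial $kW_G(M)$-module.

(b) Let $M_1$ be a split Levi subgroup. The composition factors of
$\sR_{M_1}^GS$, counted with multiplicity, lie in distinct series of $M_1$.
Their cuspidal supports are all $G$-conjugate to $(M,V)$.
\end{lem}

\pf (a) We use the notation (\ref{pair}). A simple submodule of
$\sR_{M'}^GS$ has cuspidal support conjugate to $(M,V)$ under $G$, and
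hence under $M'$. So it has the form $D\boxtimes V_0$, where $D$ is a
constituent of the Steinberg character of $\GL_{n-c}(q)$. We obtain an
inclusion of non-zero $kW_{M'}(M)$-modules
$$
\Hom_{M'}(R_M^{M'}V,D\boxtimes V_0)\subset\Hom_G(R_M^GV,S).
$$
By Proposition \ref{hecke} the right hand side is simple, so equality
holds. The dimension of the left hand side is at most the multiplicity of
$V_1$ in the Steinberg module of $\prod_i\GL_{2^i}(q)^{k_i}$, which is 1.
In characteristic 2 the only one-dimensional module of $W_G(M)$ is the
trivial one.

(b) By the Mackey formula, $\sR_M^GS$ is a multiple of $V$. By (a) it
equals $V$. Hence $E=\sR_{M_1}^GS$ has at most one composition factor in
each series of $M_1$ whose cuspidal pair is $G$-conjugate to $(M,V)$. All
simple submodules and simple quotients of $E$ lie in such series. It
therefore suffices to prove that $E$ is semisimple.

Let $S_1$ be a simple submodule of $E$, with cuspidal support $(M_2,V_2)$.
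Since $S$ embeds in $R_{M_2}^GV_2$, there is a non-zero map
$E\to R_{M_2}^{M_1}V_2$. Let $E'$ be its image. The simple submodules of
$E'$ lie in the series of $(M_2,V_2)$. A simple quotient of $E'$ is a
composition factor of $R_{M_2}^{M_1}V_2$ whose cuspidal support has the
same rank as $M_2$. By the Mackey formula it lies in that series too.

Now $S_1$ is the only composition factor of $E$ in this series, and it
occurs once. Thus $E'\cong S_1$, and $S_1$ is a direct summand of $E$. As
$S_1$ was arbitrary, $E$ is semisimple.\qed

\begin{cor}
\label{reduce} Let $u=(\mu,u_0)$, where $\mu$ is a partition of $m$. Then
$\ph_u$ is a constituent of $\St_n$ if and only if $\ph_\mu$ is a
constituent of the Steinberg character of $\GL_m(q)$ and $\ph_{u_0}$ is a
constituent of $\St_{n-m}$.
\end{cor}

\pf Necessity follows from Lemma \ref{restrict}. Conversely, let
$M_1=\GL_m(q)\times\Sp_{2n-2m}(q)$, and suppose that
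$\ph_\mu\boxtimes\ph_{u_0}$ is a constituent of $\St_{M_1}$. Then it occurs
in $\sR_{M_1}^G\ph_v$ for some constituent $\ph_v$ of $\St_n$. Write
$v=(\kappa,v_0)$. By Lemma \ref{restrict}, $\ph_\kappa\boxtimes\ph_{v_0}$
also occurs in a Harish-Chandra restriction of $\ph_v$.

By Lemma \ref{series}(b), these two products have $G$-conjugate cuspidal
supports. Since $\ph_{u_0}$ and $\ph_{v_0}$ are cuspidal by Corollary
\ref{cuspidal}, we get $v_0=u_0$. Both products are then constituents of
$\sR_{M_1}^G\ph_v$ in the same series of $M_1$. So they coincide, and
$v=u$.\qed

\section{The Steinberg representation of $\Sp$}

We first compare the Steinberg characters of consecutive ranks.

\begin{prop}
\label{compare} The function $\St_n^\circ-J(\St_{n-1}^\circ)$ is a Brauer
character of $G$.
\end{prop}

\pf Let $w\in W$. We represent $R_w(1)$ by the monomial having a factor
$a_i$ for each positive $i$-cycle of $w$, and a factor $b_i$ for each
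negative $i$-cycle. Write $1_r$ for the trivial character of $\Sp_{2r}(q)$.
The trivial and Steinberg characters are the averages over $W$ of $R_w(1)$
and of $(-1)^{l(w)}R_w(1)$. Hence
$$
\sum_r1_rx^r=\exp\sum_i\frac{a_i+b_i}{2i}x^i,\qquad
\sum_r\St_rx^r=\exp\sum_i(-1)^{i-1}\frac{a_i-b_i}{2i}x^i.
$$
Put $p_i=b_i$ for $i$ odd and $p_i=a_i$ for $i$ even. Regard the $p_i$ as
power sums, and let $e_j$ and $s_\kappa$ be the corresponding elementary
and Schur functions. The maximal tori of the Levi subgroup $\GU_j(q)$ of
$\Sp_{2j}(q)$ correspond to the monomials in the $p_i$. So, by \cite{LS}
and the transitivity of Lusztig induction,
$$
s_\kappa1_{n-j}=\pm R^G_{\GU_j(q)\times\Sp_{2n-2j}(q)}(\rho_\kappa\boxtimes1),
$$
where $\rho_\kappa$ is the unipotent character of $\GU_j(q)$ labelled by
$\kappa$. Multiply $\rho_\kappa$ by a linear character of order 4. This
does not affect the values on 2-regular elements. The corresponding element
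of $\mathrm{SO}_{2n+1}$ has the dual Levi subgroup as its centralizer, so
the induced character is now irreducible up to sign. Therefore
$(s_\kappa1_{n-j})^\circ$, multiplied by the sign of its degree, is a
Brauer character.

The degree of a monomial is $|G|_{p'}$ times its value at
$a_i=(-1)^{i-1}/(q^i-1)$, $b_i=(-1)^i/(q^i+1)$. This substitution sends
$p_i$ to $(-1)^i/(1-(-q)^i)$. For $\kappa=(2,1^{j-2})$ the hook formula
shows that it sends $s_\kappa$ to
$$
(-1)^j\,(-q)^{(j-1)(j-2)/2}\Big/\prod_h(1-(-q)^h),
$$
where $h$ runs through $j$, $1$ and $1,2,\dots,j-2$. The number of even $h$
and the exponent $(j-1)(j-2)/2$ have opposite parities. So the sign of the
degree is $(-1)^{j-1}$.

Finally, the quotient of the second generating function by the first is
$\exp(-\sum p_ix^i/i)=\sum(-1)^je_jx^j$. Thus
$\St_n=\sum_j(-1)^je_j1_{n-j}$. The map $J$ is multiplication by $-e_1$,
and $e_1e_{j-1}-e_j=s_{(2,1^{j-2})}$ for $j\geq2$. It follows that
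$$
\St_n-J(\St_{n-1})=1_n+\sum_{j=2}^n(-1)^{j-1}s_{(2,1^{j-2})}1_{n-j}.
$$
Every term on the right restricts to a Brauer character.\qed

\begin{cor}
\label{step} If $\ph$ is a constituent of $\St_{n-1}$, then every
constituent of $J(\ph)$ is a constituent of $\St_n$.
\end{cor}

\pf By Theorem \ref{positive}, both $J(\ph)$ and $J(\St_{n-1}^\circ-\ph)$
are Brauer characters. Now apply Proposition \ref{compare}.\qed

\begin{thm}
\label{occur} Let $u=(\mu,u_0)$, where $\mu$ has at most one part. Then
$\ph_u$ is a constituent of $\St_n$.
\end{thm}

\pf We use induction on $n$, the case $n=0$ being trivial. The Steinberg
character of $\GL_m(q)$ occurs in the Gelfand--Graev character, so
$\ph_{(m)}$ is one of its constituents. If $\mu=(m)$ with $m>0$, the result
thus follows from Corollary \ref{reduce} and induction.

Suppose then that $u$ is anisotropic, with Jordan blocks of sizes
$2r_1\geq2r_2\geq\cdots$, padded with zeros. No non-zero size occurs more
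than twice. We shall find $x\in\Sigma_u$ as in Lemma \ref{induce}, with
nilpotent part $u'=(\mu',u_0')$ such that $\mu'$ has at most one part. Then
$\ph_{u'}$ is a constituent of $\St_{n-1}$ by induction, and Lemma
\ref{induce} and Corollary \ref{step} finish the proof.

We use two standard facts. The centralizer of a symplectic nilpotent
element with Jordan blocks $\kappa_1\geq\kappa_2\geq\cdots$ has dimension
\begin{equation}
\label{dimension}
\frac12\sum_i(2i-1)\kappa_i+\frac12\,\#\{i\,\vert\,\kappa_i\text{ is odd}\}.
\end{equation}
By Kostant's theorem, the slice at a regular nilpotent element consists of
regular elements and maps isomorphically, over $\F_q$, onto the adjoint
quotient.

Case 1. $r_1>r_2$. Split off the largest Jordan block as an orthogonal
summand. This block is a regular nilpotent element of
$\mathfrak{sp}_{2r_1}(q)$. Its slice contains a regular element $x_1$ with
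characteristic polynomial $T^{2r_1-2}(T^2-\delta)$, where $\delta$ is a
non-square in $\F_q$. Let $x$ be the orthogonal sum of $x_1$ and the
remaining blocks of $u$. Then $x\in\Sigma_u$, and its semisimple part has
centralizer conjugate to $L$.

The class $u'$ has blocks $2r_1-2,2r_2,\dots$. By (\ref{dimension}), the
dimension of its centralizer is one less than that for $u$. So the
centralizers of $x$ and $u$ have the same dimension. The quadratic forms of
$u'$ are anisotropic, except that one of them may be the sum of an
anisotropic form and a line. That form has Witt index at most 1, so $\mu'$
has at most one part.

Case 2. $r_1=r_2>r_3$. Embed the unitary Lie algebra
$\mathfrak u_{2r_1}(q)$ in $\mathfrak{sp}_{4r_1}(q)$. A regular nilpotent
element of the former has two Jordan blocks of size $2r_1$ in the latter.
It is centralized by the anisotropic torus $\GU_1$, so its binary quadratic
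form is anisotropic. As there is only one such form, we may identify this
element with the sum of the two largest blocks of $u$.

Its slice in $\mathfrak u_{2r_1}(q)$ lies in its slice in
$\mathfrak{sp}_{4r_1}(q)$, and contains a regular element $x_1$ with
eigenvalues $\xi,0,\dots,0$, where $\xi^q=-\xi\neq0$. Define $x$ from $x_1$
as in Case 1. Again $x\in\Sigma_u$, and its semisimple part has centralizer
conjugate to $L$. The class $u'$ has blocks $2r_1-1,2r_1-1,2r_3,\dots$. By
(\ref{dimension}), the dimension of its centralizer is once more one less
than that for $u$. Here $\mu'=(2r_1-1)$.\qed

We can now state our result on the Steinberg module in full.

\begin{thm}
\label{main} For every $n$ there is an integer $a$ with the following
property. Let $q\equiv-1\bmod2^a$, and consider the Steinberg module of
$\Sp_{2n}(q)$ over an algebraically closed field of characteristic 2.

(a) Every cuspidal simple module of the principal block is a composition
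factor.

(b) Each Harish-Chandra series of the principal block contains exactly one
composition factor up to isomorphism, namely the member that corresponds to
the trivial module of the relative Weyl group.

(c) In terms of labels, $\ph_{(\mu,u_0)}$ is a composition factor if and
only if $\ph_\mu$ is a composition factor of the Steinberg module of
$\GL_{|\mu|}(q)$.

(d) The number of non-isomorphic composition factors is the coefficient of
$x^n$ in
$$
\prod_{i\geq1}(1+x^i)^2\prod_{j\geq0}\frac{1}{1-x^{2^j}}
=1+3x+7x^2+15x^3+29x^4+53x^5+\cdots.
$$
\end{thm}

\pf Part (a) follows from Theorem \ref{occur} and Corollary \ref{cuspidal}.
Part (c) then follows from Corollary \ref{reduce}.

Let $(M,V)$ be a cuspidal pair as in (\ref{pair}). By (a), applied to
$\Sp_{2c}(q)$, the module $V$ is a constituent of $\St_M$. So it occurs in
$\sR_M^GS$ for some constituent $S$ of $\St_n$. By Lemma \ref{series}(b),
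$S$ lies in the series of $(M,V)$, and Lemma \ref{series}(a) identifies it.
This proves (b).

The series are indexed by pairs consisting of a partition of $n-c$ into
powers of 2 and an anisotropic class of $\mathfrak{sp}_{2c}(q)$. Hence (d)
follows from (b) and (\ref{count}).\qed

In this list the trivial socle is the constituent in the series of the
split torus, and the two Weil modules of \cite{Sz1} are the constituents in
the two series attached to $\GL_1(q)^{n-1}\times\Sp_2(q)$.

\end{document}
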